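# Whose Opinion to Follow, and When? Exact Loss Exponents for General Losses and Adaptive Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent faces $M$ hypotheses, draws $n$ private observations from finitely many information sources, and may consult one of several experts. Tay found the decay rate of the agent's expected loss when the expert and the sampling proportions are fixed in advance, under restrictions on the loss and on the distributions. We give a formula for this rate that holds for arbitrary losses and distributions. We then determine the optimal rate over all strategies, including those that choose the sources, the expert and the time of consultation adaptively. For mutually absolutely continuous distributions, this rate is a value of the unique solution of a Hamilton–Jacobi obstacle problem whose Hamiltonian is an explicit function of a single observation. With 0-1 loss and no expert, the result characterizes the causal error exponent of fixed-sample controlled sensing, which Nitinawarat, Atia and Veeravalli left open. We show that pairwise divergences do not determine this exponent, and we compute it in closed form for Tay's Gaussian example.

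## I. Introduction

Decisions often rest on a mixture of private evidence and advice. An investor reads a company's filings and pays for one analyst's report. A sensor takes its own measurements and queries one neighbor. Advisers have their own objectives, so it is not obvious which one is most useful. It is also not obvious when to ask: early advice guides the collection of evidence, while early evidence guides the choice of adviser.

Tay [1] studied the first question through the exponential decay rate of the agent's expected loss. In this paper we treat both questions by the same criterion.

### A. Related Work

The main result of [1] (Theorems 4 and 5) expresses the agent's loss exponent through pairs of hypotheses. It assumes the following.

- The agent's decisions are the hypotheses, a correct decision is free, and all wrong decisions under a given hypothesis have losses with the same decay rate.
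- The distributions are mutually absolutely continuous, with log likelihood ratios whose moment generating functions are finite everywhere.
- The experts' Bayes decisions are almost surely unique.
- The expert and the sampling proportions are fixed in advance.

Park and Lee [2] recently found the regret exponent for a general loss that does not depend on $n$, with one source and no expert. They reduce the problem to hypothesis exclusion [3] by exchanging a maximum and a minimum. We use the same exchange in Theorem 2.

For 0-1 loss and no expert, Nitinawarat, Atia and Veeravalli [4] found the best open-loop exponent. For causal control they gave upper and lower bounds, and left the exact value open even for $M=3$. Feedback coding is a special case of that problem. It was studied by Berlekamp [5], and recently through a game on log likelihoods in [6].

Komiyama, Tsuchiya and Honda [7] characterized the minimax rate of best arm identification, for Bernoulli and Gaussian arms, as a limit of batch problems. The buffering argument in our proof of Theorem 3(i), and the resulting approximation factor, adapt their delayed tracking idea. Passing from a repeated game to a differential equation is a familiar step [8], and we carry it out by the methods of [9], [10].

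### B. Our Contributions

1. We find the agent's open-loop exponent for any finite decision space, any loss decay rates and any distributions (Theorem 2). This contains the formulas of [1] and [2] and the open-loop formula of [4].
2. Our main result is the optimal exponent over all adaptive strategies (Theorem 3). It requires only that the decay rates of the losses and of the opinion probabilities exist.
3. We evaluate the experts' opinion probabilities without moment or uniqueness assumptions (Theorem 1). We then solve a minimax problem raised in [1], in which the experts' losses are uncertain (Corollary 4), and characterize the best bias an expert can have (Proposition 5).
4. We derive finite-dimensional bounds on the adaptive exponent (Proposition 6). They show that no pairwise formula exists (Proposition 7), and they give the exact value in the Gaussian example of [1] (Proposition 8).

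Section II describes the model. Section III states the exponents, and Section IV applies them. Appendix A contains three lemmas, and Appendix B contains the proofs of the main results.

## II. Problem Formulation

We write $[M]=\{0,\dots,M-1\}$ and $\overline{\mathbb R}=(-\infty,\infty]$, with the conventions $0\cdot\infty=0$ and $0^0=1$. The set of probability vectors on a finite set $S$ is $\mathbb S(S)$, and $\Delta=\mathbb S([M])$. For $S\subset[M]$ we regard $\mathbb S(S)$ as a face of $\Delta$, and we write $\Delta_{ij}$ for the edge $\mathbb S(\{i,j\})$. The all-ones vector is $\mathbf 1$.

### A. Learning From an Expert

The hypothesis $H$ equals $m\in[M]$ with probability $\pi_m>0$. Agent 0 has a finite set $\Gamma$ of sources. Under $H=m$, source $\gamma$ supplies an i.i.d. sequence with law $P_m^\gamma$ and density $f_m^\gamma$ with respect to a measure $\mu^\gamma$. The sources are *regular* if, for each $\gamma$, the laws $P_m^\gamma$ are mutually absolutely continuous.

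Expert $k\in\{1,\dots,K\}$ holds an opinion $D_k\in[d_k]$, whose law may depend on $n$. Given $H$, all sequences and opinions are independent. The case of no expert is represented by one expert with $d_1=1$.

A *strategy* reads at most $n$ observations, each being the next unread entry of a source that it selects. Once, at a time of its choice, it selects an expert and learns that expert's opinion. It ends with a decision $a$ in a finite set $\mathcal A$. Every choice may depend on everything seen so far and on private randomization.

A strategy is *open-loop* if the expert and the number of observations from each source are fixed in advance, as in [1]. An *$N$-round strategy of size $b$* reads $N$ batches of $b$ observations. It fixes the composition of each batch when that batch starts, and it consults the expert before, between or after the batches.

### B. Loss of Agent 0

Decision $a$ costs $C_0(m,a,n)\ge0$ under $H=m$. Let $R_n(\chi)$ be the expected loss of strategy $\chi$. The *exponent* of a sequence $R_n$ is $-\lim\frac1n\log R_n$, so larger exponents are better.

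**Assumption 1.** The following limits exist in $[0,\infty]$:
$$
c_0(m,a)=-\lim_{n\to\infty}\tfrac1n\log C_0(m,a,n),\qquad
J_k(m,d)=-\lim_{n\to\infty}\tfrac1n\log \mathbb P_m(D_k=d).
$$

We call $J_k$ the *opinion exponents*, and write $J_{k,d}$ for the vector $(J_k(m,d))_m$.

### C. Technical Definitions

For $p\in\Delta$ and $y\in[0,\infty)^\Gamma$, let
$$
h_\gamma(p)=-\log\int\prod_m (f_m^\gamma)^{p[m]}\,d\mu^\gamma,\qquad
h_y=\sum_\gamma y[\gamma]h_\gamma,\qquad h=\max_\gamma h_\gamma .
$$
Each $h_\gamma$ is nonnegative and concave by Hölder's inequality, and vanishes at the vertices of $\Delta$. For regular sources it is finite and continuous, by dominated convergence. Define
$$
\mathcal K(y)=\{w\in\overline{\mathbb R}^M:\langle p,w\rangle\ge h_y(p)\text{ for all }p\in\Delta\},\qquad
G(L)=\max_{a\in\mathcal A}\min_m\{L[m]+c_0(m,a)\}.
$$

A function $\phi:\overline{\mathbb R}^M\to\overline{\mathbb R}$ is *topical* if it is nondecreasing and $\phi(L+t\mathbf 1)=\phi(L)+t$ for all real $t$. On $\mathbb R^M$, such a function is either identically infinite or 1-Lipschitz in the maximum norm. The function $G$ is topical, and the operators
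$$
T_\tau\phi(L)=\sup_{x\in\mathbb S(\Gamma)}\ \inf_{w\in\mathcal K(\tau x)}\phi(L+w),\qquad
O\phi(L)=\max_k\min_d\phi(L+J_{k,d})
$$
preserve this property. They describe, respectively, taking $\tau n$ observations and consulting an expert. Set $U_0=G$, $V_0=OG$ and
$$
U_{j+1}=T_\tau U_j,\qquad V_{j+1}=\max\{OU_{j+1},\,T_\tau V_j\}. \tag{1}
$$
We write $\mathcal E(N,\tau)=V_N(0)$ and $\mathcal E_N=\mathcal E(N,1/N)$.

For regular sources we also use the equation
$$
\min\{\partial_tV-h(\nabla V),\ V-\Psi\}=0, \tag{2}
$$
where $\nabla$ acts on $L$, and the obstacle $\Psi$ is Lipschitz or identically $-\infty$. We work with *admissible* functions, meaning Lipschitz functions on $[0,\infty)\times\mathbb R^M$ that are topical in $L$.

If $V$ is admissible, $\varphi$ is $C^1$, and $V-\varphi$ has a local extremum, then $\nabla\varphi\in\Delta$ at that point. This follows by moving along the coordinate directions and along $\pm\mathbf 1$. We can therefore define viscosity solutions as follows.

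- $V$ is a *subsolution* if $\partial_t\varphi\le h(\nabla\varphi)$ at every local maximum of $V-\varphi$ at which $t>0$ and $V>\Psi$.
- $V$ is a *supersolution* if $V\ge\Psi$ everywhere and $\partial_t\varphi\ge h(\nabla\varphi)$ at every local minimum of $V-\varphi$ at which $t>0$.
- $V$ is a *solution* if it is both.

When $\Psi=-\infty$, equation (2) is $\partial_tV=h(\nabla V)$.

## III. Optimal Loss Exponents

### A. Opinion Exponents of Experts

Theorems 2 and 3 use the experts only through $J_k$. We first compute these exponents for the experts of [1].

Expert $k$ takes $\lfloor x_k[\gamma]n_k\rfloor$ observations from each of its own regular sources, where $x_k$ is a probability vector and $n_k/n\to q_k\in(0,\infty)$. It minimizes its expected loss, breaking ties arbitrarily. Each entry $C_k(m,d,n)$ of its loss either has a finite decay rate $c_k(m,d)=-\lim n_k^{-1}\log C_k(m,d,n)$ or is identically zero, in which case $c_k(m,d)=\infty$. No decision has zero loss under every hypothesis.

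Let $Z^\gamma=(\log f_j^\gamma/f_0^\gamma)_{j=1}^{M-1}$. Let $\Phi_m^*$ be the Legendre transform of the possibly infinite function $t\mapsto\sum_\gamma x_k[\gamma]\log\mathbb E_me^{\langle t,Z^\gamma\rangle}$. For $z\in\mathbb R^{M-1}$, with $z[0]=0$, put
$$
F(z,d)=\max_m\{z[m]-c_k(m,d)\},\qquad
A^\epsilon(d)=\{z:F(z,d)<F(z,d')+\epsilon\text{ for all }d'\ne d\},
$$
$$
\underline J_k(m,d)=q_k\lim_{\epsilon\downarrow0}\inf_{A^\epsilon(d)}\Phi_m^*,\qquad
\overline J_k(m,d)=q_k\inf_{A^0(d)}\Phi_m^* .
$$

**Theorem 1.** Fix $x_k$.

(i) Every limit point of $-\frac1n\log\mathbb P_m(D_k=d)$ lies between $\underline J_k(m,d)$ and $\overline J_k(m,d)$.

(ii) For each $(m,d)$, there is a loss function with rates $c_k$ for which this sequence converges to $\underline J_k(m,d)$.

(iii) For each pattern of zero losses, $\underline J_k=\overline J_k$ for Lebesgue-almost every choice of the finite rates.

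*Proof.* See Appendix B.

*Remark 1.* Theorem 2(iii) of [1] asserts that the limit is always $\overline J_k$. That statement needs a nondegeneracy condition. For example, the loss $(1+1_{\{m\ne d\}})/2$ leads to the usual maximum a posteriori test, but all its rates vanish and every set $A^0(d)$ is empty.

### B. Open-Loop Exponent of Agent 0

For a map $\alpha:\mathcal A\to[M]$ and $m$ in its range, let $c_\alpha[m]=\max\{c_0(m,a):\alpha(a)=m\}$.

**Theorem 2.** Suppose that Assumption 1 holds. If agent 0 follows expert $k$ and takes $\lfloor x[\gamma]n\rfloor$ observations from each source $\gamma$, where $x\in\mathbb S(\Gamma)$, then its least expected loss has exponent
$$
\mathcal E_0(k,x)=\min_{d\in[d_k]}\ \min_{\alpha:\mathcal A\to[M]}\ \sup_{p\in\mathbb S(\alpha(\mathcal A))}
\bigl\{\langle p,c_\alpha+J_{k,d}\rangle+h_x(p)\bigr\}. \tag{3}
$$
The optimal open-loop exponent is $\max_k\sup_x\mathcal E_0(k,x)$.

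*Proof.* See Appendix B.

*Remark 2.* In [1], $\mathcal A=[M]$, $c_0(m,m)=\infty$, and $c_0(m,a)=c_0(m)$ for $a\ne m$. Only maps without fixed points then contribute to (3). Their ranges have at least two elements, and every pair is such a range. The minimum is therefore attained on an edge, which gives Theorem 4 of [1]. Taking one source, no expert and rates in $\{0,\infty\}$ gives the formula of [2].

### C. Adaptive Exponent of Agent 0

Let $G_{k,d}(L)=G(L+J_{k,d})$. An opinion with $G_{k,d}\equiv\infty$ on $\mathbb R^M$ is called *conclusive*. If all opinions of some expert are conclusive, then (1) gives $\mathcal E_N=\infty$. We exclude this case in part (ii) below.

**Theorem 3.** Suppose that Assumption 1 holds.

(i) For arbitrary sources, the limit
$$
\mathcal E^*=-\lim_{n\to\infty}\tfrac1n\log\inf_\chi R_n(\chi)
$$
over all strategies exists. The optimal exponent of $N$-round strategies of size $\lfloor n/N\rfloor$ is $\mathcal E_N$, and
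$$
\Bigl(1-\frac{|\Gamma|-1}{N}\Bigr)\mathcal E^*\le\mathcal E_N\le\mathcal E^*\qquad\text{for all }N\ge|\Gamma|. \tag{4}
$$

(ii) Suppose that the sources are regular. For each opinion that is not conclusive, the problem
$$
\partial_tU=h(\nabla U),\qquad U(0,\cdot)=G_{k,d}
$$
has a unique admissible solution $U^{k,d}$. Set $U^{k,d}=\infty$ for conclusive opinions, and let $\Psi=\max_k\min_dU^{k,d}$. Then (2), with $V(0,\cdot)=\Psi(0,\cdot)$, has a unique admissible solution $V$, and
$$
\mathcal E^*=V(1,0).
$$

*Proof.* See Appendix B.

Here $t$ is the remaining fraction of the budget, and $L$ is the vector of normalized negative log likelihoods. The obstacle $\Psi$ is the value of consulting the best expert immediately. The agent's sources enter only through the function $h$.

*Remark 3.* For 0-1 loss, $G(L)$ is the second smallest coordinate of $L$. With no expert, Theorem 3 shows that the causal exponent $\beta_C$ of [4] equals $V(1,0)$, where $\partial_tV=h(\nabla V)$ and $V(0,\cdot)=G$.

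## IV. Optimal Choice of Expert

### A. Choosing an Expert

Suppose that agent 0 knows each expert's policy $x_k$, but knows only that the rate matrix $c_k$ belongs to a given set. The *guarantee* of a sequence of strategies is the infimum of $\liminf(-\frac1n\log R_n)$ over all experts of Section III-A that are compatible with this knowledge.

**Corollary 4.** The best guarantee is the exponent $\mathcal E^*$ of Theorem 3, computed with $J_k(m,d)$ equal to the infimum of $\underline J_k(m,d)$ over the given set.

*Proof.* See Appendix B.

In particular, an agent who knows the rates exactly, but nothing more about the losses, should use $J_k=\underline J_k$.

We next ask which bias agent 0 would like an expert to have. Consider a single expert with $d_1$ possible opinions, who takes $\lfloor qn\rfloor$ observations from its own sources and may sample adaptively. For a finite $M\times d_1$ matrix $c\ge0$, let $\mathcal F(c)$ be this expert's optimal exponent for the loss $e^{-nc(m,d)}$. Let $\mathcal U(L)$ be the optimal exponent of agent 0, without experts, for the loss $e^{-nL[m]}C_0(m,a,n)$. Both are normalized by $n$, and both are given by Theorem 3 after rescaling.

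**Proposition 5.** Over all sampling policies and decision rules of the expert, the supremum of agent 0's exponent is
$$
\sup_c\Bigl\{\mathcal F(c)+\min_d\mathcal U(-c(\cdot,d))\Bigr\}.
$$
Any expert who minimizes its own expected loss $e^{-nc}$ gives agent 0 at least the value in braces.

*Proof.* See Appendix B.

### B. Special Cases

With one source, (4) gives $\mathcal E^*=\mathcal E_1$. Since $OT_1G\le T_1OG$, it is optimal to consult last, and
$$
\mathcal E^*=\inf_{w\in\mathcal K(1)}\max_k\min_dG(w+J_{k,d}). \tag{5}
$$

Waiting can make useless experts useful. Take 0-1 loss and three Gaussian hypotheses with identity covariance and means at mutual distance $\ell$. Then $h(p)=\frac{\ell^2}{2}\sum_{i<j}p[i]p[j]$. Let there be three experts, each reporting without error whether one particular hypothesis is true. An expert fixed in advance leaves the exponent at $\ell^2/8$, in line with Proposition 6 of [1]. However, $OG(L)=\max_mL[m]$, so (5) equals $\max_\Delta h=\ell^2/6$.

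In the rest of this section, we take regular sources, 0-1 loss and no expert. Let
$$
\mathcal K_{ij}=\{w\in\mathbb R^M:\langle p,w\rangle\ge h(p)\text{ for all }p\in\Delta_{ij}\}.
$$

**Proposition 6.**

(i) If a compact convex set $\mathcal C\subset\Delta$ meets every edge of $\Delta$, then $\mathcal E^*\ge\min_{\mathcal C}h$.

(ii) Let $p^*\in\Delta$ and $r\ge h(p^*)$. Let $\Pi$ be a compact subset of the hyperplane $\{w:\langle p^*,w\rangle=r\}$ that contains $r\mathbf 1$. If the boundary of $\Pi$ within this hyperplane is covered by the sets $\mathcal K_{ij}$, then $\mathcal E^*\le r$.

*Proof.* See Appendix B.

Taking $p^*$ to be a vertex and $\Pi=\{r\mathbf 1\}$ recovers the upper bound $\min_{i\ne j}\max_{\Delta_{ij}}h$ of [4]. Part (ii) is in the spirit of Berlekamp's converse for three messages [5].

The formula of [1] depends on the agent's sources only through the values of the $h_\gamma$ on edges. No formula of that kind can give the adaptive exponent.

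**Proposition 7.** For $M=3$, there are two families of four regular sources whose functions $h_\gamma$ agree on every edge, source by source, but whose exponents $\mathcal E^*$ differ.

*Proof.* See Appendix B.

### C. Gaussian Example

The numerical example of [1] has three hypotheses and two Gaussian sources of variance $\sigma^2$. The mean vectors of the two sources are $\nu^1=(-1,\delta,1)$ and $\nu^2=(-1,-\delta,1)$.

**Proposition 8.** For these sources, with 0-1 loss and no expert,
$$
\mathcal E^*=
\begin{cases}
\dfrac{(1+\delta)^2}{8\sigma^2}, & 0\le\delta\le\frac12,\\[3mm]
\dfrac{\delta(1+\delta)^2}{\sigma^2(1+2\delta)^2}, & \frac12\le\delta\le1.
\end{cases}
$$

*Proof.* See Appendix B.

For the values $\sigma=2$ and $\delta=0.9$ used in [1], the exponents under 0-1 loss are as follows.

| Strategy or bound | Exponent |
|---|---|
| Open-loop, no expert | 0.0566 |
| Open-loop, best of the three experts, as reported in [1] | 0.0884 |
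| Adaptive, no expert (Proposition 8) | 0.1036 |
| Upper bound of [4], no expert | 0.1128 |

In this example, adaptive sampling alone is worth more than any of the three experts is worth to an open-loop agent.

## V. Conclusion

We have determined the optimal loss exponent of an agent who samples adaptively and chooses both whom to consult and when. The limit formula holds for arbitrary distributions, and the differential equation holds for regular ones.

We do not have a finite-dimensional formula for the adaptive exponent in general. Proposition 7 shows that any such formula must involve more than two hypotheses at a time. We also do not know whether the order $1/N$ in (4) is sharp.

## Appendix A: Mathematical Preliminaries

Consider a batch of $\mathbf n[\gamma]$ observations from each source $\gamma$, with total size $b$. Let $f=(f_m)_m$ be its vector of joint densities with respect to the product measure $\mu$. For a Borel topical function $\phi$, define
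$$
B_{\mathbf n}\phi(L)=-\log\int e^{-\phi(L-\log f)}\,d\mu .
$$
This function is again Borel and topical, and it does not depend on the dominating measures. Below, two quantities are *within* $\epsilon$ if they are both infinite or differ by at most $\epsilon$.

**Lemma A.1.** Let $\epsilon>0$.

(i) There is a constant $\kappa$, independent of $\mathbf n$, $\phi$ and $L$, such that $B_{\mathbf n}\phi(L)$ is within $\epsilon b+\kappa\log(b+2)$ of $\inf_{w\in\mathcal K(\mathbf n)}\phi(L+w)$.

(ii) For regular sources, there are uniformly bounded compact sets $W_x\subset\mathbb R^M$, $x\in\mathbb S(\Gamma)$, with two properties. First, $\min_{w\in W_x}\langle p,w\rangle$ is within $\epsilon$ of $h_x(p)$ for all $p\in\Delta$. Second, $T_\tau\phi(L)$ is within $\tau\epsilon$ of $\sup_x\min_{w\in W_x}\phi(L+\tau w)$ for every topical $\phi$ and $L\in\mathbb R^M$.

*Proof.* Take $\mu^\gamma=\sum_mP_m^\gamma$, so that all densities are at most 1. Round them up and down to multiples of $1/l$, and mark the resulting objects by $+$ and $-$.

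At each sample point, the rounded densities converge as $l\to\infty$ and eventually have the correct zero pattern. Their weighted geometric means therefore converge uniformly in $p$. By dominated convergence, $e^{-h_\gamma^\pm}\to e^{-h_\gamma}$ uniformly on $\Delta$.

Let $p$ have support $S$. If $\int\min_{m\in S}f_m^\gamma\,d\mu^\gamma=0$, then $h_\gamma(p)$ and $h^\pm_\gamma(p)$ are all infinite. Otherwise this integral is a positive lower bound for $e^{-h_\gamma(p)}$. Hence $h_\gamma^\pm$ is within $\epsilon$ of $h_\gamma$ on all of $\Delta$ when $l$ is large.

It follows that translation by $b\epsilon\mathbf 1$ maps each of $\mathcal K(\mathbf n)$ and $\mathcal K^\pm(\mathbf n)$ into the other. Also, $B_{\mathbf n}^+\phi\le B_{\mathbf n}\phi\le B_{\mathbf n}^-\phi$ by monotonicity. It thus suffices to prove (i) for each rounded model, with error $O(\log(b+2))$.

A rounded model has finite alphabets, with nonnegative weights $\omega_m^\gamma(y)$ that need not sum to 1. Discard the unused sources. For a tuple $Q=(Q_\gamma)$ of distributions on these alphabets, put
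$$
w(Q)[m]=\sum_\gamma\mathbf n[\gamma]\sum_yQ_\gamma(y)\log\frac{Q_\gamma(y)}{\omega_m^\gamma(y)} .
$$
There are polynomially many types, and the size of a type class is the exponential of its total entropy up to a polynomial factor [11, Ch. 11]. Since $\phi$ is topical, $B^\pm_{\mathbf n}\phi(L)$ is within $O(\log(b+2))$ of the minimum of $\phi(L+w(Q))$ over types $Q$.

Any $Q$ can be rounded to a type without enlarging its supports, changing each $Q_\gamma(y)$ by at most $1/\mathbf n[\gamma]$. This raises each finite coordinate of $w(Q)$ by $O(\log(b+2))$. We may therefore minimize over all $Q$.

It remains to show that
$$
\mathcal K^\pm(\mathbf n)=\{w:w\ge w(Q)\text{ for some }Q\}. \tag{6}
$$
Gibbs' inequality gives $\min_Q\langle p,w(Q)\rangle=h^\pm_{\mathbf n}(p)$, which proves the inclusion $\supset$.

Conversely, let $w\in\mathcal K^\pm(\mathbf n)$, and let $S$ be its set of finite coordinates. We may assume $S\neq\emptyset$. Let $\mathcal Q$ be the compact convex set of tuples carried by letters that have positive weight under every $m\in S$. For $p$ with support exactly $S$, Gibbs' inequality shows that $\mathcal Q$ is nonempty and that
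$$
\min_{Q\in\mathcal Q}\langle p,w(Q)\rangle\le\langle p,w\rangle .
$$
By continuity, this holds for all $p\in\mathbb S(S)$. For $m\in S$, the function $w(Q)[m]$ is continuous and convex on $\mathcal Q$. The minimax theorem then gives a $Q$ with $w(Q)\le w$ on $S$, which proves (6).

For (ii), use the upward rounding, whose weights are all positive. Let $W_x$ be the set of vectors $w(Q)$ with $x$ in place of $\mathbf n$. The proof of (6) applies to real weights as well, and both properties follow. ∎

**Lemma A.2.** Let $nZ_n$ be a sum of independent random vectors, of which $\lfloor x[\gamma]n\rfloor$ have log moment generating function $\xi_\gamma$. Let $\Phi^*$ be the Legendre transform of $\sum_\gamma x[\gamma]\xi_\gamma$. For an open set $A$,
$$
\liminf\tfrac1n\log\mathbb P(Z_n\in A)\ge-\inf_A\Phi^* .
$$
If $A$ is also convex and $A'$ is its $\epsilon$-neighborhood, where $\epsilon>0$, then
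$$
\limsup\tfrac1n\log\mathbb P(Z_n\in A)\le-\inf_{A'}\Phi^* .
$$

*Proof.* Discard the indices with $x[\gamma]=0$. Cramér's lower bound for open sets holds for i.i.d. vectors without any moment assumption [12, Sec. 6.1]. Applying it to each group gives the first inequality with $\Phi^*$ replaced by
$$
I(z)=\inf\Bigl\{\sum_\gamma x[\gamma]\xi_\gamma^*(z_\gamma):\sum_\gamma x[\gamma]z_\gamma=z\Bigr\}.
$$
The function $I$ is convex and nonnegative, and its conjugate is $\sum_\gamma x[\gamma]\xi_\gamma$. Its lower semicontinuous hull is therefore $\Phi^*$, so the two have the same infimum over open sets.

For the second inequality, let $A_0\subset A$ be compact and convex with $\mathbb P(Z_n\in A_0)>0$, and put $\bar z=\mathbb E[Z_n\mid Z_n\in A_0]\in A_0$. Jensen's inequality gives, for every $t$,
$$
\langle t,\bar z\rangle-\sum_\gamma\frac{\lfloor x[\gamma]n\rfloor}{n}\xi_\gamma(t)\le-\frac1n\log\mathbb P(Z_n\in A_0).
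$$
Fix points $z_\gamma$ with $\xi_\gamma^*(z_\gamma)<\infty$, and let $\delta_\gamma=x[\gamma]-\lfloor x[\gamma]n\rfloor/n\in[0,1/n)$. Add the inequalities $\delta_\gamma(\langle t,z_\gamma\rangle-\xi_\gamma(t))\le\delta_\gamma\xi_\gamma^*(z_\gamma)$ and take the supremum over $t$. This gives
$$
\Phi^*\Bigl(\bar z+\sum_\gamma\delta_\gamma z_\gamma\Bigr)\le-\tfrac1n\log\mathbb P(Z_n\in A_0)+O(1/n),
$$
uniformly in $A_0$. For large $n$, the argument on the left lies in $A'$. Let $A_0$ increase to $A$. ∎

**Lemma A.3.** Let $V$ be an admissible subsolution and $V'$ an admissible supersolution of (2). If $V(0,\cdot)\le V'(0,\cdot)$, then $V\le V'$.

*Proof.* We double the variables as in [10]. Suppose that $V>V'$ at some point with time less than $\bar t$. Fix a small $\eta>0$. There is then a $\theta>0$ such that, for all small $\beta>0$ and all $\epsilon>0$, the function
$$
V(t,L)-V'(s,L')-\frac{(t-s)^2+|L-L'|^2}{2\epsilon}-\frac{\eta}{\bar t-t}-\beta\sqrt{1+|L|^2}
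$$
attains a maximum of at least $\theta$ over $0\le t<\bar t$, $s\ge0$ and $L,L'\in\mathbb R^M$.

At a maximizer, the Lipschitz bound on $V'$ gives $|t-s|+|L-L'|=O(\epsilon)$. Also $V(t,L)\ge V'(s,L')+\theta$. For small $\epsilon$, the initial inequality therefore forces $t,s>0$, and $V'\ge\Psi$ forces $V(t,L)>\Psi(t,L)$.

Put $p=(L-L')/\epsilon$ and $\zeta=L/\sqrt{1+|L|^2}$. The two viscosity inequalities read
$$
\frac{t-s}{\epsilon}+\frac{\eta}{(\bar t-t)^2}\le h(p+\beta\zeta),\qquad \frac{t-s}{\epsilon}\ge h(p),
$$
and both arguments of $h$ lie in $\Delta$. Thus $\eta/\bar t^2\le h(p+\beta\zeta)-h(p)$. For small $\beta$, this contradicts the uniform continuity of $h$. ∎

## Appendix B: Proofs of Main Results

### A. Proof of Theorem 1

Let $Z$ be the expert's vector of log likelihood ratios, divided by $n_k$. Its decision minimizes over $d$ the value at $Z$ of
$$
g_n(z,d)=\frac1{n_k}\log\sum_m\pi_mC_k(m,d,n)e^{n_kz[m]} .
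$$
Comparing the sum with its largest term shows that $g_n\to F$ uniformly in $z$, as in Lemma 1 of [1]. Hence, for each $\epsilon>0$ and large $n$,
$$
\{Z\in A^{-\epsilon}(d)\}\subset\{D_k=d\}\subset\{Z\in A^\epsilon(d)\}.
$$
Choosing an index that attains $F(z,d')$ for each $d'\ne d$ expresses $A^\epsilon(d)$ as a finite union of open convex sets. Its $\epsilon$-neighborhood lies in $A^{3\epsilon}(d)$, and $\bigcup_{\epsilon>0}A^{-\epsilon}(d)=A^0(d)$. Lemma A.2 now proves (i).

For (ii), Lemma A.2 and a diagonal argument give $\epsilon_n\to0$, with $n_k\epsilon_n\to\infty$, such that
$$
\limsup\Bigl(-\tfrac1n\log\mathbb P_m(Z\in A^{\epsilon_n}(d))\Bigr)\le\underline J_k(m,d).
$$
Take the loss $e^{-n_kc_k}$ and multiply its column $d$ by $e^{-2n_k\epsilon_n}$. This leaves the rates unchanged. If $Z\in A^{\epsilon_n}(d)$ and $n$ is large, then for every $d'\ne d$,
$$
g_n(Z,d)\le F(Z,d)-2\epsilon_n<F(Z,d')-\epsilon_n\le g_n(Z,d').
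$$
So $D_k=d$ on this event, and (ii) follows from (i).

For (iii), adding $\epsilon$ to column $d$ of $c_k$ changes $A^0(d)$ into $A^\epsilon(d)$. The monotone function $\epsilon\mapsto\inf_{A^\epsilon(d)}\Phi_m^*$ has at most countably many discontinuities. The set of rates with $\underline J_k(m,d)\ne\overline J_k(m,d)$ therefore meets each line in this direction in a countable set. This set is Borel, because the infima are upper semicontinuous in the finite rates. Fubini's theorem completes the proof. ∎

### B. Proof of Theorem 2

We begin with a reduction that is also used for Theorem 3. Let $\rho_\chi(m,k,d,a)$ be the probability under $H=m$ that strategy $\chi$ selects expert $k$ and, if given opinion $d$, decides $a$. By conditional independence,
$$
R_n(\chi)=\sum_{m,k,d,a}\pi_mC_0(m,a,n)\,\mathbb P_m(D_k=d)\,\rho_\chi(m,k,d,a).
$$
Define $\tilde R_n(\chi)$ by replacing the coefficient of $\rho_\chi$ with $e^{-n(c_0(m,a)+J_k(m,d))}$. For all $\epsilon,A>0$ and large $n$, Assumption 1 gives
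$$
e^{-n\epsilon}\tilde R_n(\chi)\le R_n(\chi)\le e^{n\epsilon}\tilde R_n(\chi)+e^{-nA}, \tag{7}
$$
uniformly in $\chi$. We may therefore work with $\tilde R_n$.

Put
$$
u_0(L)=-\log\min_a\sum_me^{-L[m]-nc_0(m,a)} .
$$
This function is topical, and $u_0(nL)/n$ is within $(\log M)/n$ of $G(L)$. For an expert $k$ and an allocation $\mathbf n$, the least value of $\tilde R_n$ is $\sum_d\exp(-B_{\mathbf n}u_0(nJ_{k,d}))$. By Lemma A.1, $-\frac1n\log$ of this value is within $o(1)$ of
$$
\min_d\inf_{w\in\mathcal K(\mathbf n/n)}G(w+J_{k,d}), \tag{8}
$$
uniformly in $\mathbf n$.

Choosing a minimizing hypothesis for each decision gives
$$
G(L)=\min_\alpha\max_{m\in\alpha(\mathcal A)}\{L[m]+c_\alpha[m]\}.
$$
Moreover, for any nonempty $S\subset[M]$ and $v\in[0,\infty]^S$,
$$
\inf_{w\in\mathcal K(y)}\max_{m\in S}\{w[m]+v[m]\}=\sup_{p\in\mathbb S(S)}\{\langle p,v\rangle+h_y(p)\}.
$$
The inequality $\ge$ follows by averaging with $p$. If the right side is a finite number $r$, then the vector equal to $r-v[m]$ on $S$ and to $\infty$ elsewhere lies in $\mathcal K(y)$, which proves $\le$.

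Thus (8) is the expression (3) with $h_{\mathbf n/n}$ in place of $h_x$. For $\mathbf n=\lfloor nx\rfloor$, we have $(1-o(1))h_x\le h_{\mathbf n/n}\le h_x$. All terms in (3) are nonnegative, so (8) converges to $\mathcal E_0(k,x)$.

Finally, every allocation satisfies $\mathbf n/n\le x$ for some $x\in\mathbb S(\Gamma)$. Randomizing the expert or the allocation only averages the losses. This proves the last assertion. ∎

### C. Proof of Theorem 3

Write $g=|\Gamma|$.

*Step 1: scaling.* For $\lambda\ge1$,
$$
\mathcal E(N,\tau)\le\mathcal E(N,\lambda\tau)\le\lambda\mathcal E(N,\tau). \tag{9}
$$
The first inequality holds because $\mathcal K(y)$ shrinks as $y$ grows. For the second, multiplying $\tau$, $c_0$ and all $J_k$ by $\lambda$ multiplies $V_N(0)$ by $\lambda$. Reducing the nonnegative rates back to $c_0$ and $J_k$ cannot increase $V_N(0)$.

*Step 2: finitely many rounds.* Starting from $u_0$, define
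$$
u_{j+1}=\max_{\mathbf n}B_{\mathbf n}u_j,\qquad
o_j(L)=\max_k\Bigl(-\log\sum_de^{-u_j(L+nJ_{k,d})}\Bigr),
$$
$$
v_0=o_0,\qquad v_{j+1}=\max\Bigl\{o_{j+1},\ \max_{\mathbf n}B_{\mathbf n}v_j\Bigr\},
$$
where $\mathbf n$ ranges over allocations of total size $b$.

Suppose that hypothesis $m$ currently has weight $e^{-L[m]}$ and that $j$ rounds remain. By backward induction, the least remaining cost is $e^{-u_j(L)}$ if the expert has been consulted, and $e^{-v_j(L)}$ otherwise. Each stage has finitely many options, so measurable optimal choices exist and randomization does not help. The least value of $\tilde R_n$ over $N$-round strategies of size $b$ is therefore $e^{-v_N(0)}$.

Let $b/n\to\tau>0$. For every $x\in\mathbb S(\Gamma)$, some allocation of size $b$ satisfies $\mathbf n\ge(b-g)x$. After the rescaling $\phi\mapsto\phi(n\,\cdot)/n$, Lemma A.1 thus places $\max_{\mathbf n}B_{\mathbf n}$ between $T_{(b-g)/n}$ and $T_{b/n}$, up to a uniform error $o(1)$. The consultation step is within $O(1/n)$ of the operator $O$.

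All these operators are monotone and commute with adding constants, so the errors add over the $N$ rounds. Hence
$$
\mathcal E\bigl(N,\tfrac{b-g}{n}\bigr)-o(1)\le\frac{v_N(0)}n\le\mathcal E\bigl(N,\tfrac bn\bigr)+o(1).
$$
By (9), $v_N(0)/n\to\mathcal E(N,\tau)$. Taking $b=\lfloor n/N\rfloor$ and using (7) identifies $\mathcal E_N$ as the optimal $N$-round exponent. In particular,
$$
\liminf\Bigl(-\tfrac1n\log\inf_\chi R_n(\chi)\Bigr)\ge\mathcal E_N .
$$

*Step 3: simulating an arbitrary strategy.* Let $N\ge g$, $N_0=N-g+1$ and $b=\lceil n/N_0\rceil$. Given any strategy $\chi$, use $g$ rounds to store $b$ observations from every source. Run $\chi$ on the stored observations until it has read $b$ of them, consulting an expert whenever $\chi$ does. No store can run out during these steps. Then use one round to replace the $b$ observations that were read, and repeat.

After at most $N_0-1$ replacements, $\chi$ has finished. We have built an $N$-round strategy of size $b$ that reaches the same decision as $\chi$ on every sample path. It may read more than $n$ observations, which Step 2 allows. By Step 2 and (9),
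$$
\limsup\Bigl(-\tfrac1n\log\inf_\chi R_n(\chi)\Bigr)\le\mathcal E(N,1/N_0)\le\frac{N}{N-g+1}\,\mathcal E_N .
$$
Combining this with Step 2 and letting $N\to\infty$ shows that the limit exists. The same two inequalities give (4), which proves (i).

*Step 4: compactness.* Now let the sources be regular, and put $\bar h=\max_\Delta h<\infty$ and $\tau=1/N$. The set $\mathcal K(\tau x)$ contains $\tau\bar h\mathbf 1$ and consists of nonnegative vectors. Hence $\phi\le T_\tau\phi\le\phi+\tau\bar h$ for topical $\phi$. Since $OU_j\le V_j$, the recursion (1) also gives $V_j\le V_{j+1}\le V_j+\tau\bar h$.

The operator $T_\tau$ commutes with translations, so $U_j(\cdot+J_{k,d})=T_\tau^jG_{k,d}$. Consider the functions
$$
V^N(t,L)=V_{\lfloor Nt\rfloor}(L)\qquad\text{and}\qquad T_\tau^{\lfloor Nt\rfloor}G_{k,d}(L),
$$
the latter for opinions that are not conclusive. They are 1-Lipschitz in $L$, and they change by at most $\bar h(|t-s|+1/N)$ between times $s$ and $t$.

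By the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which they converge locally uniformly. The limits $V$ and $U^{k,d}$ are admissible, have the stated initial values, and satisfy $V\ge\Psi$.

*Step 5: the limits are solutions.* We follow the method of [9]. Let $V-\varphi$ have a local maximum at $(t_0,L_0)$, where $t_0>0$ and $V>\Psi$. We may assume that the maximum is strict. Then $V^N-\varphi$, restricted to times in $\tau\mathbb Z$, has maxima over a fixed neighborhood at points $(t_N,L_N)\to(t_0,L_0)$.

For large $N$, the first term in the maximum in (1) is inactive at these points. Lemma A.1(ii) gives
$$
V^N(t_N,L_N)\le\sup_x\min_{w\in W_x}V^N(t_N-\tau,L_N+\tau w)+\tau\epsilon .
$$
The sets $W_x$ are uniformly bounded, so the local maximum property yields
$$
0\le\sup_x\min_{w\in W_x}\bigl[\varphi(t_N-\tau,L_N+\tau w)-\varphi(t_N,L_N)\bigr]+\tau\epsilon .
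$$
Divide by $\tau$ and let $N\to\infty$. Since $\nabla\varphi(t_0,L_0)\in\Delta$ and $\sup_xh_x=h$, we obtain
$$
\partial_t\varphi\le\sup_x\min_{w\in W_x}\langle\nabla\varphi,w\rangle+\epsilon\le h(\nabla\varphi)+2\epsilon
$$
at $(t_0,L_0)$. As $\epsilon$ is arbitrary, $V$ is a subsolution.

At a local minimum, we use $V_{j+1}\ge T_\tau V_j$, which always holds. The same computation with the inequalities reversed gives $\partial_t\varphi\ge h(\nabla\varphi)$. The argument for $U^{k,d}$ is identical, with no obstacle.

Lemma A.3 gives uniqueness, first of each $U^{k,d}$ and then of $V$. The full sequences therefore converge, and $V(1,0)=\lim\mathcal E_N=\mathcal E^*$. ∎

### D. Proof of Corollary 4

Define $\tilde R_n$ using the stated exponents $J_k$. By Theorem 1(i), the upper bound in (7) holds for every compatible choice of experts once $n$ is large. Strategies that minimize $\tilde R_n$ therefore guarantee $\mathcal E^*$.

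Conversely, fix $\epsilon>0$. For each $(k,m,d)$, Theorem 1(ii) provides a compatible expert whose exponent at $(m,d)$ is at most $J_k(m,d)+\epsilon$. Draw each expert $k$ uniformly and independently from its finite list. The resulting experts satisfy
$$
\mathbb P_m(D_k=d)\ge e^{-n(J_k(m,d)+\epsilon+o(1))} .
$$
Against them, every strategy $\chi$ loses at least $e^{-n(\epsilon+o(1))}\tilde R_n(\chi)$. This loss is an average over finitely many compatible choices, and one of these choices does at least as badly for infinitely many $n$. The guarantee is therefore at most $\mathcal E^*+\epsilon$. ∎

### E. Proof of Proposition 5

With a single expert, nothing is lost by consulting first. An expert with opinion exponents $J$ therefore gives agent 0 the exponent $\min_d\mathcal U(J(\cdot,d))$. The function $\mathcal U$ is topical.

An expert who is optimal for the loss $e^{-nc}$ satisfies
$$
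e^{-nc(m,d)}\,\mathbb P_m(D_1=d)\le e^{-n(\mathcal F(c)-o(1))} .
$$
Every limit point $J$ of its opinion exponents thus satisfies $J\ge\mathcal F(c)-c$. This proves the second assertion.

Conversely, take any expert and any subsequence along which its opinion exponents converge to some $J$. For $A>0$, put $c=A-\min(J,A)$. Since $c+J\ge A$, this expert shows that $\mathcal F(c)\ge A$. Replacing $J$ by $\min(J,A)$ adds at most $e^{-n(A-o(1))}$ to agent 0's loss. Hence
$$
\mathcal F(c)+\min_d\mathcal U(-c(\cdot,d))\ge\min_d\mathcal U(\min(J(\cdot,d),A))\ge\min\Bigl\{A,\ \min_d\mathcal U(J(\cdot,d))\Bigr\}.
$$
Let $A\to\infty$. ∎

### F. Proof of Proposition 6

Here $G(L)=\min_{i\ne j}\max\{L[i],L[j]\}$, and $V$ solves $\partial_tV=h(\nabla V)$ with $V(0,\cdot)=G$.

For (i), let $u(L)=\min_{p\in\mathcal C}\langle p,L\rangle$. Since $\mathcal C$ meets every edge, $u\le G$. A test function touching $u$ from above has as its gradient a supergradient of the concave function $u$, and every such supergradient lies in $\mathcal C$. Thus $u+t\min_{\mathcal C}h$ is an admissible subsolution. Lemma A.3 gives the claim.

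For (ii), first let $w\in\mathcal K_{ij}$. Let $w'$ agree with $w$ at $i$ and $j$ and be infinite elsewhere. Then $w'/N\in\mathcal K(x/N)$ for every $x$. Using this vector in every round of (1) gives $U_N(-w)\le G(w'-w)=0$. Hence $V(1,-w)\le0$.

Now let $\theta=\max_{w\in\Pi}V(1,-w)$, so that $\theta\ge V(1,-r\mathbf 1)=\mathcal E^*-r$. If the maximum is attained on the boundary of $\Pi$, then $\theta\le0$.

Otherwise it is attained at an interior point $w_0$. Translating along $\mathbf 1$ shows that
$$
V(1,L)\le\langle p^*,L\rangle+r+\theta
$$
for $L$ near $-w_0$, with equality at $-w_0$. Since $G$ is positively homogeneous, uniqueness gives $V(t,L)=tV(1,L/t)$. Therefore
$$
V(t,L)-\langle p^*,L\rangle-t(r+\theta)
$$
has a local maximum at $(1,-w_0)$. The subsolution property gives $r+\theta\le h(p^*)\le r$, so again $\theta\le0$. ∎

### G. Proof of Proposition 7

Both families contain three Gaussian sources of unit variance. Source $m$ has mean 6 under $H=m$ and mean 0 otherwise, so its function is $18p[m](1-p[m])$.

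Let $0<\theta\le1/6$ and $\theta'=(1-\theta)/2$. Under $H=m$, the fourth source behaves as follows.

- In the first family, it emits the letter $m$ with probability $\theta$, and each other letter of $[3]$ with probability $\theta'$.
- In the second family, it emits $m$ with probability $\theta'$, each other letter of $[3]$ with probability $\theta$, and an extra letter with probability $\theta'-\theta$.

On every edge, parametrized by $s$, both fourth sources have the function
$$
-\log\bigl(\theta^s\theta'^{\,1-s}+\theta'^{\,s}\theta^{1-s}+\theta'\bigr).
$$

For the first family, take $\mathcal C=\{p\in\Delta:\max_mp[m]\le1/2\}$ and let $p\in\mathcal C$. If $\min_mp[m]\le1/4$, then some coordinate lies in $[3/8,1/2]$, and $h(p)\ge135/32$. Otherwise the fourth source gives $h(p)\ge-\log(3\theta^{1/4})$. For small $\theta$, Proposition 6(i) yields $\mathcal E^*\ge135/32>4$.

In the second family, the extra letter has probability at least $1/4$, so the function of the fourth source is at most $\log4<2$. Let $w^m$ equal 8 at coordinate $m$ and 2 elsewhere. The inequality $18s(1-s)\le2+6s$ shows that $w^i,w^j\in\mathcal K_{ij}$. The triangle with vertices $w^0,w^1,w^2$ has center $4\cdot\mathbf 1$, and its sides lie in the convex sets $\mathcal K_{ij}$. Proposition 6(ii), with $p^*$ uniform and $r=h(p^*)=4$, yields $\mathcal E^*\le4$. ∎

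### H. Proof of Proposition 8

For $i=1,2$, the quantity $2\sigma^2h_i(p)$ is the variance of $\nu^i[m]$ when $m$ has law $p$. Both bounds of Proposition 6 scale linearly with $h$, so we take $2\sigma^2=1$. Put
$$
s=\min\Bigl\{\frac12,\frac1{1+2\delta}\Bigr\},\qquad r=(1+\delta)^2s(1-s),\qquad p^*=\Bigl(\frac{1-s}2,\ s,\ \frac{1-s}2\Bigr).
$$
We must show that $\mathcal E^*=r$. Note that $r\le1$ and
$$
h_1(p^*)=h_2(p^*)=(1-s)(1+s\delta^2)\ge r,
$$
with equality when $\delta\ge1/2$.

*Lower bound.* Let $\mathcal C$ be the triangle with vertices $(1-s,s,0)$, $(0,s,1-s)$ and $(\frac12,0,\frac12)$. The segment from $p^*$ to the last vertex cuts it into two triangles. On the one containing $(1-s,s,0)$, the concave function $h_1$ has vertex values $r$, $h_1(p^*)$ and $1$, all at least $r$. The same holds for $h_2$ on the other triangle. Proposition 6(i) gives $\mathcal E^*\ge r$.

*Upper bound.* If $\delta\le1/2$, then $r=\max_{\Delta_{01}}h$, and the pairwise bound suffices. Let $\delta\ge1/2$, and define
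$$
w^1[m]=(\nu^1[m]-s\delta)^2,\qquad w^2[m]=(\nu^2[m]+s\delta)^2,\qquad w^3=(1+\delta)^2\bigl(s^2,(1-s)^2,s^2\bigr).
$$
A variance is the least mean squared deviation from a constant. Hence
$$
\langle p,w^1\rangle\ge h_1(p),\qquad \langle p,w^2\rangle\ge h_2(p),\qquad \langle p,w^3\rangle\ge(1+\delta)^2p[1](1-p[1]),
$$
and all three inner products equal $r$ at $p=p^*$.

We have $h=h_1$ on $\Delta_{01}\cup\Delta_{02}$ and $h=h_2$ on $\Delta_{12}\cup\Delta_{02}$. On $\Delta_{01}\cup\Delta_{12}$, we also have $h(p)=(1+\delta)^2p[1](1-p[1])$. It follows that
$$
w^1,w^3\in\mathcal K_{01},\qquad w^2,w^3\in\mathcal K_{12},\qquad w^1,w^2\in\mathcal K_{02}.
$$
The sides of the triangle $\Pi$ with vertices $w^1,w^2,w^3$ are thus covered by the convex sets $\mathcal K_{ij}$.

It remains to check that $r\mathbf 1\in\Pi$. The points $(w^1+w^2)/2$, $r\mathbf 1$ and $w^3$ lie in the hyperplane $\langle p^*,w\rangle=r$, and each has equal first and last coordinates. They are therefore collinear. Their middle coordinates satisfy
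$$
\delta^2(1-s)^2\le r\le(1+\delta)^2(1-s)^2,
$$
because $r\ge1-s$ and $s\le1/2$. So $r\mathbf 1$ lies between the other two points, and Proposition 6(ii) gives $\mathcal E^*\le r$. ∎
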